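\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\rt}{\rightleftarrows}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ot}{\tilde{O}}

\title{Improved Construction Bounds for Optimal Roundtrip Spanners\\ in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A roundtrip spanner of a weighted directed graph is a subgraph that approximately preserves $d(u,v)+d(v,u)$ for all pairs $u,v$. Every graph with $n$ vertices and $m$ edges has one with stretch $2k-1$ and $\Ot(n^{1+1/k})$ edges,\footnote{The notation $\Ot$ hides factors polylogarithmic in $n$.} and this tradeoff is optimal under the girth conjecture. For $k\ge 3$ the known construction takes $\Ot(mn)$ time, and the faster constructions for general $k$ lose a factor of at least $\log k$ in the stretch.

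We show that the optimal tradeoff can be reached in time that approaches linear as $k$ grows. Our algorithm has stretch exactly $2k-1$ and runs in $\Ot(m\cdot n^{O(\sqrt{(\log k)/k})})$ time. It confines many simultaneous searches to implicitly defined neighborhoods, and lets the regions that would be searched too often skip ahead in a clustering hierarchy. For $k=2$ we show that the known $\Ot(m\sqrt n)$ bound is essentially optimal for combinatorial algorithms under the Boolean matrix multiplication conjecture. For such algorithms this answers a question of Harbuzova, Jin, Vassilevska Williams and Xu in the negative.
\end{abstract}

\section{Introduction}

This paper gives an algorithm and a lower bound for constructing sparse roundtrip spanners. In a directed graph $G=(V,E)$ with non-negative edge weights, the roundtrip distance of $u$ and $v$ is $d(u\rt v)=d(u,v)+d(v,u)$~\cite{CW04}. An $\alpha$-roundtrip spanner is a subgraph in which no roundtrip distance grows by more than the factor $\alpha$, called the stretch. One-way distances admit no sparse spanners, as a complete bipartite graph with all edges directed the same way shows, and roundtrip distance is the standard substitute.

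In undirected graphs, a spanner with stretch $2k-1$ and $O(kn^{1+1/k})$ edges can be built in $O(km)$ expected time~\cite{BS07}. This tradeoff between stretch and size is optimal under the Erd\H{o}s girth conjecture, and the same lower bound holds for roundtrip spanners~\cite{CDG20}.

In directed graphs with general $k$, one has had to choose between the optimal tradeoff and a fast construction. Cen, Duan and Gu~\cite{CDG20} reach stretch $2k-1$ with $\Ot(n^{1+1/k})$ edges in $\Ot(mn)$ time. Chechik, Liu, Rotem and Sidford~\cite{CLRS20} reach this size in $\Ot(mn^{1/k})$ time, with stretch $O(k\log k)$. Harbuzova, Jin, Vassilevska Williams and Xu~\cite{HJVX24} ask how fast the optimal tradeoff can be reached. To our knowledge, no published algorithm improves polynomially on $mn$ for any $k\ge3$. We show that for every $\delta>0$, time $O(mn^{\delta})$ suffices once $k$ is large enough.

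For $k=2$, stretch $3$ with $O(n^{3/2})$ edges takes $\Ot(m\sqrt n)$ time~\cite{HJVX24}, while stretch $4$ takes only $\Ot(n^2)$ time~\cite{CL21}. The first open question in~\cite{HJVX24} is whether $\Ot(n^2)$ time also suffices for stretch $3$. We show that a combinatorial algorithm with any stretch below $4$ needs $n^{5/2-o(1)}$ time, unless Boolean matrix multiplication (BMM) has a truly subcubic combinatorial algorithm.

\begin{table}[t]
\centering
\caption{Constructions of roundtrip spanners. The last row is a conditional lower bound for combinatorial algorithms.}
\label{tab:results}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}\hline
\textbf{Stretch} & \textbf{Size} & \textbf{Time} & \textbf{Ref.}\\ \hline\hline
$2k+\epsilon$ & $\Ot(n^{1+1/k})$ & $\Ot(mn)$ & \cite{RTZ08}\\
$2k-1$ & $\Ot(n^{1+1/k})$ & $\Ot(mn)$ & \cite{CDG20}\\
$O(k\log n)$ & $\Ot(n^{1+1/k})$ & $\Ot(mn^{1/k})$ & \cite{PRSTV18}\\
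$O(k\log k)$ & $\Ot(n^{1+1/k})$ & $\Ot(mn^{1/k})$ & \cite{CLRS20}\\
$2k-1$ & $\Ot(n^{1+1/k})$ & $\Ot(mn^{O(\sqrt{(\log k)/k})})$ & Thm~\ref{thm:ub}\\ \hline\hline
$4$ & $O(n^{3/2})$ & $\Ot(n^2)$ & \cite{CL21}\\
$3$ & $O(n^{3/2})$ & $\Ot(m\sqrt n)$ & \cite{HJVX24}\\
$4-\epsilon$ & $n^{3/2+o(1)}$ & at least $mn^{1/2-o(1)}$ & Thm~\ref{thm:lb}\\ \hline
\end{tabular}
\end{table}

\subsection{Preliminaries}

The input $G=(V,E)$ is a directed graph with $n$ vertices, $m\ge n$ edges, no loops and no parallel edges. The weights are $w:E\to\{0,1,\dots,W\}$ with $W=\mathrm{poly}(n)$. We write $d$ for distance in $G$, $d_H$ for distance in a graph $H$, and $d_U$ for distance in the induced subgraph $G[U]$. Distances may be infinite. The \emph{volume} of $X\subseteq V$ is $\vol(X)=\sum_{x\in X}(1+\deg(x))$, where $\deg(x)$ counts the edges of $G$ entering or leaving $x$. Thus $\vol(V)\le\min(3m,2n^2)$, and Dijkstra's algorithm on $G[U]$ takes $\Ot(\vol(U))$ time.

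The \emph{ball} of radius $R$ around $t$ in a graph $G'$ is $B=\{x: d_{G'}(t\rt x)\le R\}$. For $x\in B$, a shortest path from $t$ to $x$ and one from $x$ to $t$ form a closed walk of length at most $R$, so both paths stay in $B$. Hence the shortest path trees from and to $t$ restrict to trees on $B$. We call these \emph{the trees of the ball}. They have at most $2|B|$ edges. The same holds for \emph{open} balls, defined with $<R$.

\begin{fact}[Greedy hitting set]\label{fact:hit}
Given at most $n$ subsets of a set $\Gamma$, each with more than $Q$ elements, the greedy algorithm finds in near-linear time at most $(1+\ln n)|\Gamma|/Q$ elements that hit all of them.
\end{fact}

\begin{fact}[\cite{VW18}]\label{fact:bmm}
If a combinatorial algorithm detects triangles in $n$-vertex graphs in $O(n^{3-\delta})$ time for some $\delta>0$, then BMM has a combinatorial $O(n^{3-\delta'})$ time algorithm for some $\delta'>0$.
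\end{fact}

As usual, ``combinatorial'' informally means that fast matrix multiplication is not used. The BMM conjecture states that the conclusion of Fact~\ref{fact:bmm} is false.

\subsection{Our Results}

Table~\ref{tab:results} compares our bounds with earlier ones.

\subsubsection{General Stretch.}
Our main result is a Las Vegas algorithm, so its stretch guarantee always holds.

\begin{theorem}\label{thm:ub}
For every integer $3\le k\le\log n$, a $(2k-1)$-roundtrip spanner of $G$ with $O(k^2n^{1+1/k}\log n)$ edges in expectation can be computed in expected time
\[
\Ot\left(m\cdot n^{12\sqrt{(\ln k)/k}+11/k}\right).
\]
In particular, the time is $m^{1+o(1)}$ whenever $k$ tends to infinity with $n$.
\end{theorem}

\subsubsection{Stretch Below 4.}
Our lower bound applies at every density polynomially above the size of the output.

\begin{theorem}\label{thm:lb}
Let $\epsilon,\delta>0$ and $3/2<\mu\le2$ be constants. Suppose that an algorithm computes a $(4-\epsilon)$-roundtrip spanner with $n^{3/2+o(1)}$ edges in $O(n^{\mu+1/2-\delta})$ time, on graphs with $n$ vertices, $O(n^\mu)$ edges and weights in $\{0,1\}$. Then triangles can be detected in $O(n^{3-\delta'})$ time for some $\delta'>0$, by a combinatorial reduction to this algorithm.
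\end{theorem}

\subsection{Significance of our Results}

Fast algorithms for directed graphs locate short cycles only approximately, and the known fast spanner constructions for general $k$ pass this loss on to the stretch. Theorem~\ref{thm:ub} shows that the loss can be moved entirely into the running time, where it vanishes as $k$ grows. The theorem is meant for large $k$. We have not optimized its constants, and for small $k$ it is no faster than~\cite{CDG20}. It also falls short of $\Ot(mn^{1/k})$ time, which is open even for stretch $O(k)$~\cite{CLRS20,HJVX24}.

Theorem~\ref{thm:lb} shows that, among combinatorial algorithms and under the BMM conjecture, the time of the $3$-spanner in~\cite{HJVX24} and the stretch of the $\Ot(n^2)$ time spanner in~\cite{CL21} are both optimal. It also separates spanners from distance estimates, since $3$-approximate roundtrip distances for all pairs can be computed combinatorially in $\Ot(n^{7/3})$ time~\cite{CL26a}.

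\subsection{Techniques}

\paragraph*{Lower Bound.}
For each vertex $t$ of a triangle detection instance we create a large biclique, whose edges lie on cycles of weight $1$ exactly when $t$ is in a triangle. A spanner of stretch below $4$ must then keep either the whole biclique or an edge that completes a triangle with $t$. A sparse spanner has room for few of either kind, so all of them can be checked.

\paragraph*{Upper Bound.}
We start from the distributed algorithm of Manoharan and Ramachandran~\cite{MR24} for directed minimum weight cycle. It searches from all vertices at once and confines each search to a small neighborhood, described implicitly by distances to sampled vertices as in~\cite{CLRS20,CL21}. The \emph{bottleneck} vertices, which lie in too many neighborhoods, are set aside and treated separately. We carry this plan over to the clusters of a hierarchy in the style of Baswana and Sen~\cite{BS07}.

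Fix a cycle length $L$. At each level of the hierarchy the number of clusters drops by a factor $n^{1/k}$, and their radius may grow by only $L$. So a cluster needs an exact search for the cycles of length $L$ that touch it. We use implicit neighborhoods to cover these cycles by \emph{pieces} of radius $O(\rho L)$ and small total volume (Section~\ref{sec:cover}), and each cluster searches only the pieces it touches.

A piece that touches more than about $n^{O(\rho)/k}$ clusters is a bottleneck. In~\cite{MR24} the bottlenecks are few enough to be given searches of their own. Ours may be numerous, and we use a different argument. A small set of clusters touches all bottleneck pieces. Attaching each such piece to one of these clusters adds $O(\rho L)$ to the radius, but it reduces the number of clusters as much as $O(\rho)$ ordinary levels would. Thus a bottleneck can skip those levels with no loss in stretch. The pieces cost a factor $n^{O((\log\rho)/\rho)}$ in time and the searches cost a factor $n^{O(\rho/k)}$. Balancing the two gives Theorem~\ref{thm:ub}.

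\subsection{Prior Work}

\paragraph{Roundtrip Spanners.}
Roditty, Thorup and Zwick~\cite{RTZ08} introduced these spanners and obtained stretch $2k+\epsilon$. The step down to $2k-1$ is due to~\cite{CDG20}. We borrow their device for removing the $\epsilon$: a top level of global trees, together with step lengths that depend on the center and are processed in decreasing order. Roundtrip emulators, which need not be subgraphs, can be built with the optimal tradeoff in $\Ot(n^2)$ time for $k\ge3$~\cite{HJVX24}. Recent work of Chechik and Lifshitz treats all-pairs roundtrip distances~\cite{CL26a} and directed tree covers~\cite{CL26b}.

\paragraph{Directed Girth and Roundtrip Covers.}
Pruning a search by comparison with sampled vertices was developed for approximating the girth~\cite{CLRS20,DV20,CL21,HJVX24}, and it was brought to the CONGEST model in~\cite{MR24,CLM26}. The cover in Section~\ref{sec:cover} is a variant of the one in~\cite{CLRS20}, which combines this pruning with Seymour's ball growing~\cite{Sey95}. We claim no improvement in its parameters. We give a full proof because we need to delete pieces from the graph while the cover is being built. Our neighborhoods are written with the landmark potentials of Goldberg and Harrelson~\cite{GH05}.

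\paragraph{Undirected Graphs.}
The sampling hierarchy comes from~\cite{TZ05,BS07}. An exponent of order $1/\sqrt k$ also appears in Wulff-Nilsen's construction of undirected distance oracles~\cite{WN12}, which likewise recovers stretch $2k-1$ from a coarser structure.

\section{Lower Bound}\label{sec:lb}

Let $F$ be an undirected graph on $n$ vertices, with neighborhoods $N(t)$ and with each edge given an arbitrary direction. For $T\subseteq V(F)$, $P\subseteq E(F)$ and an integer $q$, define a directed graph $G(T,P)$ as follows.
\begin{itemize}
\item Each $a\in V(F)$ has two copies $a_1$ and $a_2$. Each $(a,z)\in P$ gives an edge $(a_1,z_2)$ of weight $1$. All other edges have weight $0$.
\item Each $t\in T$ has two vertices $t^{in},t^{out}$ and two sets $X_t,Y_t$ of $q$ vertices each. We add all edges from $t^{in}$ to $X_t$, from $X_t$ to $Y_t$, and from $Y_t$ to $t^{out}$.
\item For each $t\in T$ and $a\in N(t)$, we add the edges $(t^{out},a_1)$ and $(a_2,t^{in})$.
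\end{itemize}
An edge $(a_1,z_2)$ with $a,z\in N(t)$ is a \emph{witness} for $t$. It yields the triangle $\{t,a,z\}$ in $F$.

\begin{lemma}\label{lem:witness}
Let $H$ be a $(4-\epsilon)$-roundtrip spanner of $G(T,P)$. If $t\in T$ has a witness, then $H$ contains a witness for $t$ or all $q^2$ edges from $X_t$ to $Y_t$.
\end{lemma}
\begin{proof}
Suppose that $H$ omits $(x,y)\in X_t\times Y_t$. The witness $(a_1,z_2)$ gives the cycle $x,y,t^{out},a_1,z_2,t^{in},x$ of weight $1$, so $d_H(x\rt y)\le3$. The only path of weight $0$ from $x$ to $y$ is the omitted edge, and there is none from $y$ to $x$. Hence one of the two shortest paths in $H$ has weight exactly $1$. Let $(a'_1,z'_2)$ be its edge of weight $1$. A path of weight $0$ from $X_t\cup Y_t$ to $a'_1$ ends with an edge from $t^{out}$, so $a'\in N(t)$. A path of weight $0$ from $z'_2$ to $X_t\cup Y_t$ starts with an edge to $t^{in}$, so $z'\in N(t)$. This edge of $H$ is therefore a witness for $t$.
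\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\beta=\frac12\min(\delta,\mu-\frac32)\le\frac14$ and $q=\lceil n^{1/2+\beta}\rceil$. Split $V(F)$ into $O(q)$ sets $T$ of size $O(n/q)$, and split $E(F)$ into $O(n^{2-\mu})$ sets $P$ of size at most $n^\mu$. Each graph $G(T,P)$ has $O(n)$ vertices and $O(n^\mu+nq+n^2/q)=O(n^\mu)$ edges. For each of them we compute a spanner $H$ and make two tests. First, we check every weight-$1$ edge of $H$ against every $t\in T$. Second, for every $t$ whose biclique lies entirely in $H$, we check every edge of $P$ against $t$. Every triangle of $F$ gives a witness in some $G(T,P)$, so by Lemma~\ref{lem:witness} the tests find a triangle if one exists. They never report a false one, so the reduction also applies to randomized algorithms.

At most $|E(H)|/q^2$ vertices $t$ reach the second test. The total time is therefore
\[
O(qn^{2-\mu})\cdot O\!\left(n^\mu+n^{\mu+1/2-\delta}+n^{3/2+o(1)}\cdot\frac nq+\frac{n^{3/2+o(1)}}{q^2}\cdot n^\mu\right).
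\]
Up to $o(1)$, the four resulting exponents are $\frac52+\beta$, $3+\beta-\delta$, $\frac92-\mu$ and $3-\beta$. Each is at most $3-\beta$.
\end{proof}

\section{Covering Short Cycles by Pieces}\label{sec:cover}

Fix a length $L>0$ and a parameter $1/\log n\le\theta<1$, and set
\[
K=\vol(V)^\theta,\qquad \rho=\left\lceil\frac{\ln(1/\theta)}{\ln(1+\theta)}\right\rceil,\qquad N=\lceil cK\ln n\rceil ,
\]
where $c$ is a large constant. Algorithm~\ref{alg:cover} reports vertex sets, called \emph{pieces}, one at a time. When a piece is reported, the caller may \emph{seize} it. Its vertices then leave the set $U$ of the current call and of all pending calls.

Lines~\ref{c:draw}--\ref{c:del} sample \emph{pivots}, report a ball around each, and store a function $f_t$ for each pivot $t$. These functions define a neighborhood of every remaining vertex. Lines~\ref{c:grow}--\ref{c:rec} split the rest of the graph along such neighborhoods and recurse.

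\begin{definition}
For the current set $U$ and $v,x\in U$, let
\[
\pi_v(x)=\max\Bigl(0,\ \max_t\bigl(f_t(x)-f_t(v)\bigr)\Bigr),
\]
where $t$ ranges over the pivots of the current call. For an integer $r\ge0$, let
\[
P_r(v)=\{x\in U: d_U(v,x)+\pi_v(x)\le rL\}.
\]
\end{definition}

\begin{algorithm}[t]
\caption{\textsc{Cover}$(U)$}\label{alg:cover}
\begin{algorithmic}[1]
\Require A set $U\subseteq V$ that contains no seized vertex.
\State $U_0\gets U$, \ $M\gets\vol(U)$.
\For{$j=1,\dots,N$}
  \State Draw $t\in U_0$ with probability $\vol(\{t\})/M$. If $t\notin U$, go to the next $j$.\label{c:draw}
  \State Compute distances from and to $t$ in $G[U]$. Store $f_t(x)=\min(d_U(x,t),3\rho L)$ for $x\in U$.\label{c:dij}
  \State Report the ball of radius $(4\rho+1)L$ around $t$ in $G[U]$ as a piece with pivot $t$.\label{c:report}
  \State Delete from $U$ the ball of radius $4\rho L$ around $t$, using the distances of line~\ref{c:dij}.\label{c:del}
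\EndFor
\While{$U\ne\emptyset$}
  \State Pick $v\in U$. Grow $P_0(v),P_1(v),\dots$ up to the first $r<\rho$ such that\label{c:grow}
  \Statex \qquad\qquad $\vol(P_{r+1}(v))^{1+\theta}\le M^\theta\vol(P_r(v))$ \ and \ $\vol(P_{r+1}(v))\le M/K$.
  \State If there is no such $r$, \textbf{fail}.
  \State Call \textsc{Cover}$(P_{r+1}(v))$. Then delete from $U$ the set $P_r(v)$ found in line~\ref{c:grow}.\label{c:rec}
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:nbhd}
In any call of Algorithm~\ref{alg:cover}, the following hold whenever line~\ref{c:grow} is reached.
\begin{enumerate}[label=(\roman*)]
\item A closed walk in $G[U]$ of length at most $L$ that meets $P_r(v)$ lies in $P_{r+1}(v)$.
\item The sets $P_0(v),\dots,P_r(v)$ can be listed incrementally in $\Ot(K\vol(P_r(v)))$ total time.
\item With probability at least $1-n^{-10}$ over the draws of the call, $\vol(P_\rho(v))\le M/K$ for all $v\in U$ at all such times.
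\end{enumerate}
\end{lemma}
\begin{proof}
Each $f_t$ is a truncated distance to $t$ in a graph that contains the current $G[U]$. Hence $f_t(x)\le w(x,y)+f_t(y)$ for every edge $(x,y)$ of $G[U]$, and so
\begin{equation}\label{eq:pot}
\pi_v(x)\le w(x,y)+\pi_v(y).
\end{equation}

\noindent\textit{Proof of (i):} For $x,y$ on the walk, \eqref{eq:pot} gives $\pi_v(y)\le d_U(y,x)+\pi_v(x)$. Also $d_U(v,y)\le d_U(v,x)+d_U(x,y)$. Add the two inequalities and use $d_U(x\rt y)\le L$.

\medskip\noindent\textit{Proof of (ii):} By \eqref{eq:pot}, the weights $w(x,y)+\pi_v(y)-\pi_v(x)$ are non-negative. Since $\pi_v(v)=0$, the distance from $v$ to $x$ under these weights is $d_U(v,x)+\pi_v(x)$. Dijkstra's algorithm therefore lists the sets in order, scanning only edges that leave their vertices. One evaluation of $\pi_v$ takes $O(N)$ time.

\medskip\noindent\textit{Proof of (iii):} Fix $v\in U_0$, and let $U_j$ be the set $U$ after iteration $j$. Let $X_j$ consist of the $x\in U_j$ such that $d_{U_j}(v,x)\le\rho L$ and $f_t(x)-f_t(v)\le\rho L$ for all pivots $t$ of the first $j$ iterations. Set $X_j=\emptyset$ if $v\notin U_j$. Then $X_0\supseteq X_1\supseteq\dots\supseteq X_N$, and $P_\rho(v)\subseteq X_N$ at all later times.

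Condition on the first $j$ iterations, and suppose that $\vol(X_j)>M/K$. Say that $t$ \emph{beats} $x$ if $d_{U_j}(x,t)\ge d_{U_j}(t,x)$. If the next draw is some $t\in X_j$, then no $x\in X_j$ beaten by $t$ belongs to $X_{j+1}$. Indeed, if $d_{U_j}(x,t)\le2\rho L$, then $d_{U_j}(t\rt x)\le4\rho L$ and $x$ is deleted. Otherwise $f_t(x)>2\rho L$ while $f_t(v)\le\rho L$.

The draw lands in $X_j$ with probability more than $1/K$, and it is then distributed on $X_j$ in proportion to volume. Every vertex beats itself, and of any two vertices at least one beats the other. So the expected volume beaten is at least $\vol(X_j)/2$, and it is at least $\vol(X_j)/4$ with probability at least $1/3$.

Call a draw successful if $\vol(X_j)\le M/K$ already, or if $\vol(X_{j+1})\le\frac34\vol(X_j)$. Whatever the past, each draw succeeds with probability at least $1/(3K)$. After $\lceil\log_{4/3}K\rceil=O(\log n)$ successes the volume is at most $M/K$. For large $c$, a Chernoff bound and a union bound over $v$ complete the proof.
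\end{proof}

\begin{lemma}\label{lem:cover}
\textsc{Cover}$(V)$ takes $\Ot(mn^{4\theta})$ time, the total volume of its pieces is $\Ot(mn^{4\theta})$, and it fails with probability $O(1/n)$. If it does not fail, then:
\begin{enumerate}[label=\Alph*.]
\item Every piece is a ball of radius $(4\rho+1)L$ in an induced subgraph that contains no previously seized vertex. In particular, the seized pieces are disjoint.
\item Every closed walk of length at most $L$ contains a seized vertex or lies in an unseized piece.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Correctness:} Part A follows from line~\ref{c:report}. We prove part B for the closed walks $C$ inside the input of any call, by induction on the volume of that input. Suppose that no vertex of $C$ is ever seized, and consider the first deletion of a vertex of $C$ in this call. If it happens in line~\ref{c:del}, then $C$ lies in the piece just reported, and that piece was not seized. If it happens in line~\ref{c:rec}, then $C$ lies in the input of the recursive call by Lemma~\ref{lem:nbhd}(i), and the induction hypothesis applies.

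Suppose that a call fails although the bound in Lemma~\ref{lem:nbhd}(iii) holds. Put $a_r=\ln(M/\vol(P_r(v)))$, so that $a_\rho\ge\ln K$. The second condition in line~\ref{c:grow} holds for every $r<\rho$, so the first is violated, which means $a_r>(1+\theta)a_{r+1}$. Then
\[
a_0>(1+\theta)^\rho\ln K\ge\frac{\ln K}{\theta}=\ln\vol(V).
\]
This is impossible because $v\in P_0(v)$. So each call fails with probability at most $n^{-10}$.

\medskip\noindent
\textbf{Running Time:} The sets $P_r(v)$ deleted in one call are disjoint. By the first condition in line~\ref{c:grow}, the volumes $M'$ of its recursive calls satisfy $\sum (M')^{1+\theta}\le M^{1+\theta}$. By the second condition, the recursion has depth at most $1/\theta$. The volumes of all calls therefore sum to $O(\vol(V)^{1+\theta}/\theta)$. This is $O(n^4\log n)$ and bounds the number of calls, which gives the failure probability.

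A call of volume $M$ spends $\Ot(KM)$ time on its pivots and reports pieces of total volume at most $NM$. By Lemma~\ref{lem:nbhd}(ii), line~\ref{c:grow} costs $\Ot(K)$ times the volume of the recursive call that follows, or $\Ot(KM)$ once if the call fails. Both totals are thus $\Ot(\vol(V)^{1+2\theta})=\Ot(mn^{4\theta})$.
\end{proof}

\section{Optimal Roundtrip Spanners}\label{sec:spanner}

We now prove Theorem~\ref{thm:ub}. We use Section~\ref{sec:cover} with $\theta=\sqrt{(\ln k)/k}$, and we set
\[
p=n^{-1/k},\qquad J=8\rho+2,\qquad Q=2k(1+\ln n)\,p^{-(J+1)},\qquad \eta=\frac1{2k-2}.
\]
Algorithm~\ref{alg:main} builds the spanner $H$. It first adds global trees from a small sample $S$, and then treats each length scale $L$ separately with a hierarchy of levels $0,\dots,k-2$.

\begin{definition}
A \emph{cluster} $\gamma$ has a center $c_\gamma\in V$ and a step $s_\gamma\le L$, and it is either \emph{regular} or \emph{express}. The set of clusters at level $i$ is $\Gamma_i$. A \emph{level-$i$ label} of a vertex $x$ is a triple $(\gamma,a,b)$ with $\gamma\in\Gamma_i$. It is \emph{valid} if
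\[
d_H(c_\gamma,x)\le a,\qquad d_H(x,c_\gamma)\le b,\qquad a+b\le i\cdot s_\gamma .
\]
A vertex has at most one label per level. A set \emph{touches} $\gamma$ at level $i$ if one of its vertices has a level-$i$ label that names $\gamma$.
\end{definition}

Regular clusters are created at level $0$. Their steps are small enough that their balls can be added cheaply in line~\ref{m:last}. Express clusters are created from bottlenecks. They have the full step $L$, and they are rare enough to be given global trees in line~\ref{m:last}.

\begin{algorithm}[t]
\caption{$(2k-1)$-Roundtrip Spanner}\label{alg:main}
\begin{algorithmic}[1]
\Require Directed weighted graph $G=(V,E)$ and an integer $3\le k\le\log n$.
\Ensure A $(2k-1)$-roundtrip spanner $H$. If a call to \textsc{Cover} fails, the algorithm restarts.
\State Start $H$ with an in-tree and an out-tree in each strongly connected component of the subgraph of weight-$0$ edges.\label{m:zero}
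\State Put each vertex in $S$ independently with probability $n^{1/k-1}$. Add the shortest path trees of $G$ from and to each $z\in S$. Let $\tau(v)=\min_{z\in S}d(v\rt z)$, with $\min\emptyset=\infty$.\label{m:top}
\For{$L=(1+\eta)^j$, \ $j=1,\dots,\lceil\log_{1+\eta}(2nW)\rceil+1$}
  \State Clear all clusters and labels.
  \State For each $v\in V$, put in $\Gamma_0$ a regular cluster $\gamma$ with $c_\gamma=v$ and $s_\gamma=\min\bigl(L,\frac{\tau(v)}{k-1}\bigr)$. Give $v$ the level-$0$ label $(\gamma,0,0)$.\label{m:init}
  \For{$i=0,\dots,k-3$} run \textsc{Level}$(i)$. \Comment{Algorithm~\ref{alg:level}}\EndFor
  \State For each $\gamma\in\Gamma_{k-2}$, compute the shortest path trees of $G$ from and to $c_\gamma$. If $\gamma$ is express, add them. If $\gamma$ is regular, add only the trees of the open ball of radius $\tau(c_\gamma)$.\label{m:last}
\EndFor
\end{algorithmic}
\end{algorithm}

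\subsection{Processing One Level}

Algorithm~\ref{alg:level} has two parts. Lines~\ref{l:cover}--\ref{l:express} build a cover, seize the bottleneck pieces as they appear, and send them ahead by $J$ levels. Seizing keeps these pieces disjoint, so their trees have $O(n)$ edges in total. Lines~\ref{l:order}--\ref{l:coin} let each cluster search the unseized pieces it touches. The coin of a cluster is tossed only after its search, which is what limits the number of balls that contain a vertex.

\begin{algorithm}[t]
\caption{\textsc{Level}$(i)$}\label{alg:level}
\begin{algorithmic}[1]
\State Run \textsc{Cover}$(V)$ with no vertex seized initially. A piece is a \emph{bottleneck} if $i+J\le k-2$ and it touches more than $Q$ clusters at level $i$. Seize exactly the bottlenecks, and add their trees to $H$.\label{l:cover}
\State By Fact~\ref{fact:hit}, find $\Gamma^*\subseteq\Gamma_i$ such that every bottleneck touches a cluster of $\Gamma^*$. For each $\gamma\in\Gamma^*$, put in $\Gamma_{i+J}$ a new express cluster $\gamma'$ with center $c_\gamma$ and step $L$.\label{l:hit}
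\For{each bottleneck $B$, with pivot $t$ and distances $d'$ along its trees}
  \State Choose $x\in B$ with a level-$i$ label $(\gamma,a,b)$ such that $\gamma\in\Gamma^*$.
  \State Give each $y\in B$ the level-$(i+J)$ label $\bigl(\gamma',\ a+d'(x,t)+d'(t,y),\ d'(y,t)+d'(t,x)+b\bigr)$.\label{l:express}
\EndFor
\State $Y\gets\emptyset$.
\For{each $\gamma\in\Gamma_i$, in non-increasing order of $s_\gamma$}\label{l:order}
  \State Let $U_\gamma$ be the union of the unseized pieces that touch $\gamma$ at level $i$, minus $Y$.
  \State Form $G_\gamma$ from $G[U_\gamma]$ by adding a root $o$. For each $x\in U_\gamma$ with a level-$i$ label $(\gamma,a,b)$, add an edge $(o,x)$ of weight $a$ and an edge $(x,o)$ of weight $b$.
  \State Compute the ball of radius $(i+1)s_\gamma$ around $o$ in $G_\gamma$, and let $B_\gamma$ be this ball without $o$. Add to $H$ the edges of its trees that are not incident to $o$.\label{l:ball}
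  \State With probability $p$, independently: put $\gamma$ in $\Gamma_{i+1}$, add $B_\gamma$ to $Y$, and give each $y\in B_\gamma$ that has no level-$(i+1)$ label the label $(\gamma,d_{G_\gamma}(o,y),d_{G_\gamma}(y,o))$.\label{l:coin}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:valid}
All labels are valid. After line~\ref{l:ball}, every $y\in B_\gamma$ satisfies $d_H(c_\gamma\rt y)\le(i+1)s_\gamma$.
\end{lemma}
\begin{proof}
We use induction on $i$, noting that $H$ only grows. The labels at level $0$ are valid. Assume that those at level $i$ are.

The two numbers in line~\ref{l:express} bound the lengths of the walks in $H$ through $c_\gamma,x,t,y$ and through $y,t,x,c_\gamma$. By Lemma~\ref{lem:cover}.A their sum is at most $is_\gamma+2(4\rho+1)L\le(i+J)L$. The bottlenecks are disjoint, and no level-$(i+J)$ label exists before this line, so no vertex gets two.

For $y\in B_\gamma$, the tree path from $o$ to $y$ consists of an edge $(o,x)$ followed by edges of $H$. The weight of $(o,x)$ is at least $d_H(c_\gamma,x)$, so $d_H(c_\gamma,y)\le d_{G_\gamma}(o,y)$. In the same way $d_H(y,c_\gamma)\le d_{G_\gamma}(y,o)$. This proves the second claim and the validity of the labels in line~\ref{l:coin}.
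\end{proof}

In the expectations below, a run in which \textsc{Cover} fails is regarded as stopping at that point.

\begin{lemma}\label{lem:count}
For each scale and each $0\le i\le k-2$, the expected number of express clusters in $\Gamma_i$ is at most $np^{i+1}$, and $\mathbb{E}|\Gamma_i|\le2np^i$.
\end{lemma}
\begin{proof}
A regular cluster reaches level $i$ only by winning $i$ coin tosses, so at most $np^i$ of them do in expectation. Let $e_i$ be the expected number of express clusters in $\Gamma_i$. We show by induction that $e_i\le\frac ik np^{i+1}$, which implies both claims. For $i<J$ we have $e_i=0$. For $i\ge J$, an express cluster enters $\Gamma_i$ by a coin toss at level $i-1$ or in line~\ref{l:hit} at level $i-J$. By Fact~\ref{fact:hit},
\[
e_i\le p\,e_{i-1}+\frac{1+\ln n}{Q}\,\mathbb{E}|\Gamma_{i-J}|
\le\frac{i-1}{k}\,np^{i+1}+\frac{p^{J+1}}{2k}\cdot2np^{i-J}=\frac ik\,np^{i+1}.\qedhere
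\]
\end{proof}

\subsection{Analysis of the Spanner}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
\textbf{Correctness:} Fix $u,v$ with $D=d(u\rt v)<\infty$. If $D=0$, line~\ref{m:zero} gives $d_H(u\rt v)=0$. If $\tau(u)\le(k-1)D$, let $z\in S$ attain $\tau(u)$. Line~\ref{m:top} then gives
\[
d_H(u\rt v)\le d(u\rt z)+d(z\rt v)\le2\tau(u)+D\le(2k-1)D .
\]
So assume that $1\le D\le 2nW$ and $\tau(u)>(k-1)D$. Take the scale with $L/(1+\eta)\le D<L$. Since $2(k-1)(1+\eta)=2k-1$, it suffices to show that $d_H(u\rt v)\le2(k-1)L$.

Let $C$ be a closed walk of length $D$ through $u$ and $v$. Call $C$ \emph{alive} at level $i$ if one of its vertices receives a level-$i$ label that names a cluster with step greater than $D$. The label of $u$ makes $C$ alive at level $0$. Let $i\le k-2$ be the highest level at which $C$ is alive. Let $x\in C$ have a level-$i$ label $(\gamma,a,b)$ with $s_\gamma>D$.

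\medskip\noindent
{\boldmath\textbf{\textit{Case 1: $i<k-2$.}}} No vertex of $C$ is seized in \textsc{Level}$(i)$. Otherwise $i+J\le k-2$, and line~\ref{l:express} would make $C$ alive at level $i+J$, because express clusters have step $L>D$. By Lemma~\ref{lem:cover}.B, $C$ lies in an unseized piece. This piece contains $x$, so it touches $\gamma$.

When $\gamma$ is processed, $C$ is also disjoint from $Y$. Indeed, the level-$(i+1)$ label of a vertex in $Y$ names an express cluster or a cluster processed before $\gamma$. Its step is at least $s_\gamma$, so such a vertex would make $C$ alive at level $i+1$.

Hence $C$ lies in $G[U_\gamma]$, and every $y\in C$ has $d_{G_\gamma}(o\rt y)\le a+b+D\le(i+1)s_\gamma$. Thus $u,v\in B_\gamma$. By Lemma~\ref{lem:valid}, $d_H(u\rt v)\le2(i+1)s_\gamma\le2(k-1)L$.

\medskip\noindent
{\boldmath\textbf{\textit{Case 2: $i=k-2$.}}} Since $H$ is a subgraph of $G$, every $y\in C$ has
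\[
d(c_\gamma\rt y)\le a+b+D<(k-1)s_\gamma .
\]
If $\gamma$ is regular, then $(k-1)s_\gamma\le\tau(c_\gamma)$. So for either kind of cluster, the trees added in line~\ref{m:last} of Algorithm~\ref{alg:main} contain shortest paths of $G$ in both directions between $c_\gamma$ and each of $u,v$. This gives $d_H(u\rt v)<2(k-1)L$.

\medskip\noindent
\textbf{Size:} Lines~\ref{m:zero} and~\ref{m:top} of Algorithm~\ref{alg:main} add $O(n^{1+1/k})$ edges in expectation. Fix a scale and a level. The bottlenecks are disjoint, so their trees have at most $2n$ edges. Line~\ref{l:ball} of Algorithm~\ref{alg:level} adds at most $2|B_\gamma|$ edges for each $\gamma$. Each time a vertex belongs to some $B_\gamma$, a fresh coin moves it to $Y$ with probability $p$, and after that it belongs to no further $B_\gamma$ at this level. So it lies in at most $1/p$ of these sets in expectation, and the level adds $O(n^{1+1/k})$ edges in expectation.

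Now consider line~\ref{m:last} of Algorithm~\ref{alg:main}. By Lemma~\ref{lem:count} there are at most $np^{k-1}=n^{1/k}$ express clusters in expectation, and each adds at most $2n$ edges. For a vertex $c$, order $V$ by roundtrip distance from $c$. The open ball of radius $\tau(c)$ precedes the first vertex of $S$ in this order, so its expected size is at most $n^{1-1/k}$. For any fixed $S$, the regular cluster of $c$ reaches level $k-2$ with probability at most $p^{k-2}$. The regular clusters therefore add at most $2n\cdot p^{k-2}\cdot n^{1-1/k}=2n^{1+1/k}$ edges in expectation.

There are fewer than $k$ levels and $O(k\log n)$ scales, so the expected size is $O(k^2n^{1+1/k}\log n)$.

\medskip\noindent
\textbf{Running Time:} Lines~\ref{m:top} and~\ref{m:last} of Algorithm~\ref{alg:main} run Dijkstra's algorithm $O(n^{2/k})$ times per scale in expectation, by Lemma~\ref{lem:count}. In Algorithm~\ref{alg:level}, lines~\ref{l:cover}--\ref{l:express} take $\Ot(mn^{4\theta})$ time by Lemma~\ref{lem:cover}. Processing a cluster takes time near-linear in the total volume of the unseized pieces that touch it. If $i+J\le k-2$, each unseized piece touches at most $Q$ clusters. Otherwise $i\ge k-1-J$, and each piece touches at most $|\Gamma_i|$ clusters, where
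\[
\mathbb{E}|\Gamma_i|\le2np^{k-1-J}=2n^{(J+1)/k}\le Q .
\]
The volume bound of Lemma~\ref{lem:cover} holds in every run, so in both cases a level takes $\Ot(Q\cdot mn^{4\theta})$ expected time. As $k\le\log n$, the total is $\Ot(mn^{4\theta+(J+1)/k})$.

From $\ln(1+\theta)\ge\theta/2$ and $\ln(1/\theta)\le\frac12\ln k$ we get $\rho\le1+\sqrt{k\ln k}$. Hence
\[
4\theta+\frac{J+1}{k}=4\theta+\frac{8\rho+3}{k}\le12\sqrt{\frac{\ln k}{k}}+\frac{11}{k}.
\]
Finally, a run invokes \textsc{Cover}$(V)$ only $O(k^2\log n)$ times, so it fails with probability $o(1)$. Restarting after a failure changes the expected size and time by at most a constant factor.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that roundtrip spanners with stretch $2k-1$ and $\Ot(n^{1+1/k})$ edges can be built in $\Ot(mn^{O(\sqrt{(\log k)/k})})$ time, and that for $k=2$ the bound $\Ot(m\sqrt n)$ is conditionally optimal for combinatorial algorithms. Several questions remain.

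Our exponent is the sum of two terms, one for finding pieces of radius $O(\rho L)$ and one for searching them. A cover whose overlap and time overhead were $n^{O(1/\rho)}$ would remove only the factor $\sqrt{\log k}$. Reaching $mn^{O(1/k)}$ seems to require, in addition, a way to handle a piece that touches many clusters without searching it once for each.

Our lower bound concerns stretch below $4$ and says nothing against fast matrix multiplication. We do not know a superlinear lower bound for every fixed $k$, or the best time that algebraic methods can achieve for $k=2$.

\begin{thebibliography}{99}\small
\bibitem{BS07} S.~Baswana and S.~Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures \& Algorithms}, 2007.
\bibitem{CDG20} R.~Cen, R.~Duan and Y.~Gu. Roundtrip spanners with $(2k-1)$ stretch. In \emph{ICALP}, 2020.
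\bibitem{CL21} S.~Chechik and G.~Lifshitz. Optimal girth approximation for dense directed graphs. In \emph{SODA}, 2021.
\bibitem{CL26a} S.~Chechik and G.~Lifshitz. Roundtrip all-pairs shortest paths in directed graphs. arXiv:2611.05311, 2026.
\bibitem{CL26b} S.~Chechik and G.~Lifshitz. Tree covers for directed graphs: distance oracles, routing schemes and spanners. arXiv:2611.04731, 2026.
\bibitem{CLM26} S.~Chechik, G.~Lifshitz and D.~Mukhtar. Girth approximations in the CONGEST model. arXiv:2603.27601, 2026.
\bibitem{CLRS20} S.~Chechik, Y.~P. Liu, O.~Rotem and A.~Sidford. Constant girth approximation for directed graphs in subquadratic time. In \emph{STOC}, 2020.
\bibitem{CW04} L.~Cowen and C.~Wagner. Compact roundtrip routing in directed networks. \emph{Journal of Algorithms}, 2004.
\bibitem{DV20} M.~Dalirrooyfard and V.~Vassilevska Williams. Conditionally optimal approximation algorithms for the girth of a directed graph. In \emph{ICALP}, 2020.
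\bibitem{GH05} A.~Goldberg and C.~Harrelson. Computing the shortest path: A$^*$ search meets graph theory. In \emph{SODA}, 2005.
\bibitem{HJVX24} A.~Harbuzova, C.~Jin, V.~Vassilevska Williams and Z.~Xu. Improved roundtrip spanners, emulators, and directed girth approximation. In \emph{SODA}, 2024.
\bibitem{MR24} V.~Manoharan and V.~Ramachandran. Improved approximation bounds for minimum weight cycle in the CONGEST model. arXiv, 2023. Extended abstract in \emph{PODC}, 2024.
\bibitem{PRSTV18} J.~Pachocki, L.~Roditty, A.~Sidford, R.~Tov and V.~Vassilevska Williams. Approximating cycles in directed graphs: fast algorithms for girth and roundtrip spanners. In \emph{SODA}, 2018.
\bibitem{RTZ08} L.~Roditty, M.~Thorup and U.~Zwick. Roundtrip spanners and roundtrip routing in directed graphs. \emph{ACM Transactions on Algorithms}, 2008.
\bibitem{Sey95} P.~Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 1995.
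\bibitem{TZ05} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{Journal of the ACM}, 2005.
\bibitem{VW18} V.~Vassilevska Williams and R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{Journal of the ACM}, 2018.
\bibitem{WN12} C.~Wulff-Nilsen. Approximate distance oracles with improved preprocessing time. In \emph{SODA}, 2012.
\end{thebibliography}

\end{document}
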